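\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rigidity on two $SU$-manifolds]{A short proof that rigidity on two
$SU$-manifolds characterises the Krichever genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chernykh's theorem that the Krichever genus is the only
complex genus rigid on both the sphere $S^6$ and the quasitoric $SU$-manifold
$\widetilde L(2,3)$.
\end{abstract}

\maketitle

\section*{Introduction}

Krichever \cite{kr90} found a four-parameter complex genus which is rigid for all
torus actions on $SU$-manifolds. Buchstaber and Panov obtained a partial converse:
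a genus $\varphi$ which is rigid on $S^6=G_2/SU(3)$ and does not vanish on it
belongs to Krichever's family \cite[Theorem~9.7.13]{bu-pa15}. They asked for the
full converse \cite[Problem~9.7.14]{bu-pa15}. Chernykh \cite{ch24} settled the
remaining case $\varphi([S^6])=0$ by testing $\varphi$ on one more manifold, the
$10$-dimensional $\widetilde L(2,3)$ of L\"u and Panov \cite{lu-pa16}. His proof
starts from the Buchstaber--Panov theorem, takes iterated limits in a twelve-term
functional equation, symmetrises and expands the result, and solves a nonlinear
differential equation of the third order.

Here we give a shorter proof. The manifold $\widetilde L(2,3)$ is a bundle over
$\C P^2$, whose fibre is $\C P^3$ with a nonstandard stably complex structure. The
equivariant genus $\Psi$ of the fibre vanishes on two hyperplanes, for every
$\varphi$. Therefore \emph{one linear substitution cancels eight of the twelve
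terms} and leaves a formula for $\Psi$. On a third hyperplane $\Psi$ is the
difference of two values of the equivariant genus of $S^6$, and this forces
$\Psi=0$. The differential equation of the elliptic sine then follows in a few
lines. The argument works over any $\Q$-algebra. It does not use the
Buchstaber--Panov theorem, and it covers the case $\varphi([S^6])\ne0$ as well. It
also shows that $S^6$ can be dropped from the hypotheses when the coefficient ring
has no nonzero nilpotents.

The role of this $\C P^3$ is well known. It is one of the twisted projective spaces
of H\"ohn, who characterised the Krichever genus by multiplicativity in bundles with
$SU$-fibres \cite[Satz~2.5.6]{ho91}, and it underlies Totaro's characterisation by
flops \cite[Theorem~4.1]{to00}. Braden and Feldman \cite{br-fe05} found the analytic
solutions of $\Psi=0$. The passage from $\Psi=0$ to equations \eqref{add} and
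\eqref{ode} below appears in \cite[\S3]{br-fe05}, where these two equations are
attributed to Hirzebruch. Our contribution is the descent from $\widetilde L(2,3)$
to its fibre, which is step~2 of the proof.

\section{Preliminaries}

We refer to \cite[Chapters~7, 9 and Appendix~E]{bu-pa15} for the material of this
section. As in \cite{ch24}, a \emph{complex genus} is a ring homomorphism
$\varphi\colon\varOmega^U_*\to R$ to a commutative $\Q$-algebra. Genera correspond
bijectively to their \emph{exponents} $f(x)=x+\ldots\in R[[x]]$. Throughout we put
$$h(x)=1/f(x).$$
To a closed manifold $M$ with a $T^k$-invariant stably complex structure, the
equivariant extension of $\varphi$ assigns a series
$\varphi^T([M])\in R[[x_1,\ldots,x_k]]$ with constant term $\varphi([M])$. The genus
is \emph{rigid} on $M$ if this series has no other terms. We call $M$ an
\emph{$SU$-manifold} if $c_1(M)=0$.

\begin{theorem}[{\cite{bu-pa-ra10}, \cite[Theorem~9.4.3]{bu-pa15}}]\label{loc}
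Suppose that the fixed points $p\in M^{2n}$ are isolated, with signs $\sgn(p)=\pm1$
and weights $w_1(p),\ldots,w_n(p)\in\Z^k$. Then
$$\varphi^T([M])=\sum_p\sgn(p)\prod_{i=1}^n h(\langle w_i(p),\mathbf x\rangle),
\qquad \mathbf x=(x_1,\ldots,x_k).$$
\end{theorem}

\begin{remark}
We compute in $R[[x_1,\ldots,x_k]]$ with the nonzero integral linear forms inverted;
these forms are not zero divisors. Clearing denominators shows that a linear
substitution is legitimate as long as no argument of $h$ becomes identically zero.
We may also expand an identity as a Laurent series in any one variable.
\end{remark}

An omnioriented \emph{quasitoric manifold} is a stably complex $T^n$-manifold given
by a simple polytope $P\subset\R^n$ and an integer matrix $\Lambda$ with one column
for each facet. Let $A$ be the matrix whose columns are the inward normals of the
facets. Fixed points correspond to vertices $v\in P$. Let $\Lambda_v$ and $A_v$
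consist of the columns of the facets containing $v$. By
\cite[Theorems~7.3.18 and~7.3.19]{bu-pa15}, the forms
$\langle w_i(v),\mathbf x\rangle$ are the entries of $\Lambda_v^{-1}\mathbf x$, and
$\sgn(v)$ is the sign of $\det\Lambda_v\det A_v$.

In terms of the Weierstrass functions, the \emph{Baker--Akhiezer function} is
$$\Phi(x)=\frac{\sigma(\nu-x)}{\sigma(\nu)\sigma(x)}\,e^{\zeta(\nu)x}
=\frac1x+b_1x+b_2x^2+b_3x^3+\ldots$$
Its coefficients are rational polynomials in the three independent parameters
$b_1=-\wp(\nu)/2$, $b_2=\wp'(\nu)/6$ and $b_3=(g_2-5\wp(\nu)^2)/40$. (Other
normalisations of the parameters do not change the condition $b_2=0$.) The
\emph{Krichever genus} $\varphi_{Kr}$ takes values in $\Q[\alpha,b_1,b_2,b_3]$ and
has exponent $e^{\alpha x}/\Phi(x)$. We use the same name for any genus obtained by
giving $\alpha,b_1,b_2,b_3$ values in $R$. The \emph{elliptic sine} with parameters
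$\delta,\varepsilon\in R$ is the series $\sn(x)=x+\ldots$ determined by
$(\sn')^2=1-2\delta\sn^2+\varepsilon\sn^4$.

\begin{theorem}[\cite{kr90}]\label{krig}
For every torus action on an $SU$-manifold $M$ preserving the stably complex
structure, $\varphi_{Kr}$ is rigid on $M$.
\end{theorem}

\section{Main result}

The maximal torus $T^2\subset G_2$ acts on the almost complex sphere $S^6$ with two
fixed points, both of sign $+1$. The weights are $(1,0)$, $(0,1)$, $(-1,-1)$ at one
point and their negatives at the other \cite[Example~9.6.10]{bu-pa15}. So
$\varphi^T([S^6])$ equals
$$S(x,y)=h(x)h(y)h(-x-y)+h(-x)h(-y)h(x+y).$$

The quasitoric $SU$-manifold $\widetilde L(2,3)$ of
\cite[Construction~4.9]{lu-pa16} is given by $P=\varDelta^2\times\varDelta^3$ and
$$\setlength{\arraycolsep}{3.5pt}
\Lambda=\left(\begin{array}{rrr|rrrr}
1&0&1&0&0&0&0\\
0&1&-1&0&0&0&0\\ \hline
0&0&1&1&0&0&1\\
0&0&0&0&1&0&-1\\
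0&0&0&0&0&1&1
\end{array}\right),\qquad
A=\left(\begin{array}{rrr|rrrr}
1&0&-1&0&0&0&0\\
0&1&-1&0&0&0&0\\ \hline
0&0&0&1&0&0&-1\\
0&0&0&0&1&0&-1\\
0&0&0&0&0&1&-1
\end{array}\right).$$

\begin{theorem}[Chernykh \cite{ch24}]\label{main}
Let $\varphi\colon\varOmega^U_*\to R$ be rigid on $S^6$ and on $\widetilde L(2,3)$.
Then $\varphi$ is the Krichever genus. If in addition $\varphi([S^6])=0$, then
$b_2=0$ and $f(x)=e^{\alpha x}\sn(x)$.
\end{theorem}

Together with Theorem~\ref{krig}, this gives

\begin{corollary}
For a complex genus, rigidity on $S^6$ and $\widetilde L(2,3)$ is equivalent to
rigidity on all $SU$-manifolds, and to being the Krichever genus.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
1) \emph{The rigidity equation.} The general solution of $\Lambda u=\mathbf x$ is
$$u=(x_1-s,\ x_2+s,\ s\ \mid\ x_3-s-t,\ x_4+t,\ x_5-t,\ t).$$
A vertex $v$ amounts to deleting one column on each side of the bar. Choose $s$ and
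$t$ so that the two corresponding entries of $u$ vanish; the other five entries then
form $\Lambda_v^{-1}\mathbf x$.

The matrices $\Lambda_v$ and $A_v$ are block triangular, so $\sgn(v)$ is a product
of two signs. A diagonal block $(I\ \lambda)$ of $\Lambda$, together with the
matching block of $A$, contributes $+1$ if the column $\lambda$ is deleted, and
$-\lambda_i$ if the $i$th column of $I$ is deleted. Thus the choices
$s=0,\,x_1,\,-x_2$ have signs $+,-,+$, and the choices $t=0,\,x_3-s,\,-x_4,\,x_5$
have signs $+,-,+,-$.

Put $c=\varphi([\widetilde L(2,3)])$. Summing first over $t$ in Theorem~\ref{loc},
we write the condition of rigidity on $\widetilde L(2,3)$ as
\begin{equation}\label{rig}
\begin{aligned}
c={}&h(x_1)h(x_2)\,\Psi(x_3,x_4,x_5)\\
&-h(x_1+x_2)h(x_1)\,\Psi(x_3-x_1,x_4,x_5)\\
&+h(x_1+x_2)h(-x_2)\,\Psi(x_3+x_2,x_4,x_5),
\end{aligned}
\end{equation}
where
\begin{equation}\label{psi}
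\begin{aligned}
\Psi(x,y,z)={}&h(x)h(y)h(z)-h(x)h(x+y)h(z-x)\\
&+h(y+z)h(x+y)h(-y)-h(y+z)h(z)h(x-z).
\end{aligned}
\end{equation}

\medskip
2) \emph{Vanishing of $\Psi$.} For $x=z-y$ the first term of \eqref{psi} cancels the
second, and the third cancels the fourth. For $x=z+y$ the first cancels the fourth,
and the second cancels the third. Hence $\Psi(z\pm y,y,z)=0$. Now substitute
$$(x_1,\ldots,x_5)=(x+y-z,\ y+z-x,\ x,\ y,\ z)$$
in \eqref{rig}. No argument of $h$ becomes zero. Since $x_3-x_1=z-y$ and
$x_3+x_2=z+y$, the last two lines of \eqref{rig} disappear, and we are left with
\begin{equation}\label{key}
\Psi(x,y,z)=c\,f(x+y-z)\,f(y+z-x).
\end{equation}
For $y=-x-z$, the first and third terms of \eqref{psi} add up to $S(x,z)$, and the
other two to $-S(x,-z)$. So \eqref{key} gives
\begin{equation}\label{sphere}
S(x,z)-S(x,-z)=c\,f(-2z)f(-2x)=4c\,xz+\ldots
\end{equation}
Rigidity on $S^6$ means that $S$ is constant. Therefore $c=0$, and $\Psi=0$
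by~\eqref{key}.

\medskip
3) \emph{The differential equation.} Define $\alpha,b_1,b_2,\ldots\in R$ by
$f(x)=x+\alpha x^2+\ldots$ and
$$g(x)=e^{\alpha x}h(x)=\frac1x+b_1x+b_2x^2+b_3x^3+\ldots$$
Replacing $h$ by $g$ does not change $S$, and multiplies $\Psi$ by
$e^{\alpha(x+y+z)}$. So \eqref{psi} still vanishes with $g$ in place of $h$. Its
coefficient of $x^0$ is
\begin{equation}\label{add}
g(y)g'(z)-g'(y)g(z)+g(y+z)\bigl(g(y)g(-y)-g(z)g(-z)\bigr)=0.
\end{equation}
We have $-g(z)g(-z)=z^{-2}+2b_1+O(z^2)$, so the coefficient of $z^0$ in \eqref{add}
is $b_1g(y)+g(y)^2g(-y)+\frac12g''(y)+2b_1g(y)$. Thus
\begin{equation}\label{ode}
g''(x)+6b_1g(x)+2g(x)^2g(-x)=0.
\end{equation}

\medskip
4) \emph{The case $\varphi([S^6])=0$.} Here $S(x,y)=0$. The coefficient of $y^0$ in
this identity gives $g'(x)g(-x)+g(x)g'(-x)=0$, that is,
$\bigl(g(x)/g(-x)\bigr)'=0$. Hence $g(x)/g(-x)=-1$. In particular $b_2=0$, and
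\eqref{ode} becomes $g''=2g^3-6b_1g$. Multiplying by $2g'$ and integrating, we get
$$(g')^2=g^4-6b_1g^2+\varepsilon,\qquad\varepsilon\in R.$$
After division by $g^4$, this says that $1/g$ is the elliptic sine with
$\delta=3b_1$. So $f(x)=e^{\alpha x}\sn(x)$.

\medskip
5) \emph{Arbitrary $\varphi([S^6])$.} For $n\ge4$, the coefficient of $x^{n-2}$ in
\eqref{ode} has the form
$$\bigl(n(n-1)-4+2(-1)^n\bigr)\,b_n+(\text{a polynomial in }b_1,\ldots,b_{n-1}),$$
and the integer in front of $b_n$ is positive. So a solution of \eqref{ode} is
determined by $b_1,b_2,b_3$. By Theorem~\ref{krig}, steps 1--3 apply to
$\varphi_{Kr}$ itself, so $\Phi$ is a solution for all values of its parameters.
Therefore $g=\Phi$ and $f(x)=e^{\alpha x}/\Phi(x)$.
\end{proof}

\begin{remark}
If $R$ has no nonzero nilpotents, then rigidity on $\widetilde L(2,3)$ alone implies
that $\varphi$ is the Krichever genus. Indeed, steps 1--3 and 5 use rigidity of
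$\varphi$ on $S^6$ only to get $c=0$, so it suffices to deduce $c^2=0$ from
\eqref{rig}. The substitution $(x_1,\ldots,x_5)=(z-x-y,\,2y,\,z-y,\,y,\,z)$ removes
the first and third lines of \eqref{rig} and gives
$$\Psi(x,y,z)=-c\,f(z-x-y)\,f(y+z-x).$$
Comparison with \eqref{key} shows that $cf(-x)=-cf(x)$, and hence $ch(-x)=-ch(x)$.
Then $cS=0$, and \eqref{sphere} multiplied by $c$ yields $c^2=0$.

For general $R$ the sphere cannot be omitted. Take $R=\Q[\eta]/(\eta^2)$ and
$h(x)=x^{-1}+\eta x^4$. The right-hand side of \eqref{rig} has no terms of positive
degree, so this genus is rigid on $\widetilde L(2,3)$. It is not the Krichever
genus, because for $\alpha=b_1=b_2=b_3=0$ the latter has exponent $x$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{br-fe05}
H.~W.~Braden and K.~E.~Feldman,
\emph{Functional equations and the generalised elliptic genus},
J. Nonlinear Math. Phys. \textbf{12} (2005), suppl.~1, 74--85;
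arXiv:math-ph/0501011.

\bibitem{bu-pa15}
V.~M.~Buchstaber and T.~E.~Panov,
\emph{Toric Topology},
Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{bu-pa-ra10}
V.~M.~Buchstaber, T.~E.~Panov and N.~Ray,
\emph{Toric genera},
Int. Math. Res. Not. (2010), no.~16, 3207--3262.

\bibitem{ch24}
G.~S.~Chernykh,
\emph{On rigidity of complex Hirzebruch genera on $SU$-manifolds},
arXiv:2402.10049 (2024).

\bibitem{ho91}
G.~H\"ohn,
\emph{Komplexe elliptische Geschlechter und $S^1$-\"aquivariante
Kobordismustheorie}, Diplomarbeit, Bonn, 1991; arXiv:math/0405232.

\bibitem{kr90}
I.~M.~Krichever,
\emph{Generalized elliptic genera and Baker--Akhiezer functions},
Math. Notes \textbf{47} (1990), no.~2, 132--142.

\bibitem{lu-pa16}
Z.~L\"u and T.~Panov,
\emph{On toric generators in the unitary and special unitary bordism rings},
Algebr. Geom. Topol. \textbf{16} (2016), no.~5, 2865--2893.

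\bibitem{to00}
B.~Totaro,
\emph{Chern numbers for singular varieties and elliptic homology},
Ann. of Math. (2) \textbf{151} (2000), no.~2, 757--791.

\end{thebibliography}

\end{document}
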